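\documentclass{amsart}
\usepackage{amssymb,mathtools,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\picost}{\textsf{Picost}}
\newcommand{\with}{\mathbin{\rhd}}
\newcommand{\new}[1]{(\mathsf{new}\;#1)}
\newcommand{\cond}[3]{\mathsf{if}\;#1\;\mathsf{then}\;#2\;\mathsf{else}\;#3}
\newcommand{\Stop}{\mathsf{stop}}
\newcommand{\done}{\mathsf{done}}
\newcommand{\reg}{\mathsf{reg}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\enc}[1]{\lceil #1\rceil}
\newcommand{\cxt}[1]{\sqsubseteq^{#1}_{O:\mathrm{cxt}}}
\newcommand{\bis}[1]{\sqsubseteq^{#1}_{O:\mathrm{bis}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Full abstraction for costed computations}
\author{Claude}
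\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the contextual improvement preorder of Hennessy's costed picalculus \picost{} by an amortised bisimulation. The result covers all resource types, all ways of recording expenditure and all sets of observers. It holds in any cost model that has a cost-free resource type, including models with access control or changing prices.

A characterisation had previously been stated for simple types and standard charging. We show that it fails in both directions. Its main omission is the communication that observers carry out among themselves.
\end{abstract}

\keywords{picalculus, cost, amortised bisimulation, full abstraction}
\maketitle

\section{Introduction}

Our aim is an exact co-inductive description of when one process improves on another, in a setting where communication has to be paid for.

We work with the language \picost{} of Hennessy \cite{Hen11}. Its channels are resources, with one price for using them and another for providing them, and each thread $[P]_o$ draws on the funds of an owner $o$. Configurations are compared by contextual preorders $\cC\cxt{n}\cD$. Informally, observers financed by the owners in $O$ can neither distinguish the behaviour of $\cC$ from that of $\cD$, nor force the expenditure recorded by $\cD$ to exceed that of $\cC$ by more than $n$.

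The main theorem of that paper \cite[Theorem 4.19]{Hen11} states that these preorders coincide with an amortised bisimulation preorder. It assumes that resources cost nothing to provide (\emph{simple types}) and that expenditure is recorded in one fixed way (\emph{standard charging}). These assumptions exclude the library and publishing examples of \cite{Hen11}; a way to remove the first is sketched there. In Section~\ref{sec:lang} we recall the language, over a general notion of cost model, and find that the difficulty lies deeper. Both implications of the theorem have counterexamples with simple types and standard charging, and the sketched extension is also unsound.

In Section~\ref{sec:method} we therefore define a new bisimulation preorder $\bis{n}$, with three new features.
\begin{enumerate}[(i)]
\item A communication between two observers, on a resource that they know, is a weighted action.
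\item Such an action may be matched by the system \emph{relaying} the message between the two observers.
\item Observations include the offers that an observer could afford to make.
\end{enumerate}
Examples show that none of these can be dropped. Our main result, proved in Section~\ref{sec:cxt}, is that
\[
\cC\cxt{n}\cD \quad\text{if and only if}\quad \cC\bis{n}\cD
\]
for every cost model, every $O$, every $n$ and all configurations $\cC,\cD$. Funds may be finite, weights may be negative, and the two environments need not agree on prices, owners or resource names. The theorem also covers ownership restrictions and dynamic prices, which are proposed as future work in \cite{Hen11}. Finally, for simple types and a single external observer, we deduce that Hennessy's bisimulations become fully abstract once one inequality between prices is added.

\section{The language and its cost models}\label{sec:lang}

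\subsection{Syntax:}
Let $a,b,c,r$ range over an infinite set of names, $d$ over names and variables, $o,p,q,u$ over owners and $R$ over types. Systems and code are given by
\begin{align*}
M,N &::= [P]_o \;\big|\; M\mid N \;\big|\; \new{r{:}R}M \;\big|\; 0\\
P,Q &::= d?(x).P \;\big|\; d!\ang{d'}.P \;\big|\; \cond{d=d'}{P}{Q}\\
&\qquad\big|\; \new{r{:}R}P \;\big|\; P\mid Q \;\big|\; \mathsf{rec}\,X.P \;\big|\; X \;\big|\; \Stop .
\end{align*}
As in \cite[Section 4]{Hen11}, names are the only values. We write $d!$ for $d!\ang{d}$ and $d?$ for an input whose variable is unused, and we drop a final $\Stop$.

\subsection{Cost environments:}
We isolate the only properties of charging that we need.

\begin{defi}[Cost models]\label{def:model}
A \emph{cost model} consists of a set of \emph{ledgers} $\ell$, each with a set $\reg(\ell)$ of \emph{registered} owners; a set of types, some of them \emph{declarable}; a declarable type $E$; and a \emph{charging relation}
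\[
(\ell,R)\xrightarrow{u,p}_w(\ell',R'),\qquad w\in\mathbb Z .
\]
Here $u$ is the user, $p$ the provider and $w$ the weight. We require:
\begin{enumerate}
\item[(A1)] if $(\ell,R)\xrightarrow{u,p}_w(\ell',R')$ then $u,p\in\reg(\ell)=\reg(\ell')$;
\item[(A2)] for $u,p\in\reg(\ell)$, we have $(\ell,E)\xrightarrow{u,p}_w(\ell',R')$ exactly when $w=0$, $\ell'=\ell$ and $R'=E$.
\end{enumerate}
Code may mention only declarable types. A \emph{cost environment} $\Gamma$ is a ledger together with a finite map from names to types.
\end{defi}

The charging of \cite[Definitions 2.1--2.3]{Hen11} is the following instance, which we call the \emph{owner model}. A ledger is a partial function from owners to $\mathbb N\cup\{\infty\}$, and $\reg(\ell)$ is its domain. A type is a triple $\ang{k_u,k_p,w}$, where $w$ is the value of the resource's recording function. A charge is possible when $\ell(u)\ge k_u$ and $\ell(p)\ge k_p$. It takes $k_u$ from $u$, then adds $k_u-k_p$ to the funds of $p$. It has weight $w$ and leaves the type unchanged. The declarable types are those with standard charging, $w=k_u-k_p$. They are written $\ang{k_u,k_p}$, and $E=\ang{0,0}$. We omit the running total of expenditure, since only its increments matter. The \emph{simple model} is obtained by keeping only the types $\ang{k,0}$.

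There are many other instances. A type may list the owners entitled to use or provide the resource, carry a price which changes with each use, or hold funds of its own. Charging may also be nondeterministic.

\subsection{Reduction semantics:}
A \emph{configuration} is a pair $\Gamma\with M$, where $M$ has no free variables and its free names are typed by $\Gamma$. We identify configurations up to renaming of bound names and the usual structural equivalence, which includes $[\Stop]_o\equiv 0$. Each then has the form $\Gamma\with\new{\tilde c{:}\tilde R}M$ with $M$ a multiset of threads. We write this as $H\with M$, where the \emph{heading} $H$ comprises $\Gamma$ and $\tilde c{:}\tilde R$. The names of $\Gamma$ are \emph{public}, and the $\tilde c$ are \emph{private}.

We write $H\xrightarrow{(u,a,p)}_w H'$ if $H'$ results from applying the charging relation to the ledger of $H$ and the type of $a$. Whenever this holds there is a reduction
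\[
H\with M\mid[a!\ang{b}.P]_u\mid[a?(x).Q]_p \;\longrightarrow_w\; H'\with M\mid[P]_u\mid[Q\{b/x\}]_p .
\]
(The reduction rule printed in \cite{Hen11} places both continuations under $p$. We follow its labelled rules and examples, in which each keeps its owner.) The other reductions are \emph{housekeeping} steps of a single thread, and have weight $0$. They split $[P\mid Q]_o$ into $[P]_o\mid[Q]_o$, unfold a recursion, evaluate a conditional, or replace $[\new{r{:}R}P]_o$ by $[P]_o$ while adding a fresh private $r{:}R$ to the heading.

The configuration $\cC=H\with M$ has the \emph{barb} $a!$, written $\cC\downarrow a!$, if $a$ is public, $M$ has a thread $[a!\ang{b}.P]_u$, and $H$ admits a charge $(u,a,q)$ for some owner $q$. The barb $a?$ is defined dually. We write $\cC\Downarrow\alpha$ if $\cC\longrightarrow^*\cC'\downarrow\alpha$ for some $\cC'$. We use $\cC\mid T$ for the addition of threads $T$, and $\cC,r{:}R$ for the \emph{declaration} of a new public name $r$ at a declarable type $R$.

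\subsection{Behavioural preorders:}
In a weighted labelled transition system (wLTS), let $s\Rightarrow_w s'$ denote zero or more $\tau$-moves of total weight $w$. The weak move $s\xRightarrow{\mu}_w s'$ means $s\Rightarrow_w s'$ if $\mu=\tau$. Otherwise it means $s\Rightarrow\xrightarrow{\mu}\Rightarrow s'$ with total weight $w$. Following \cite{KA05,Hen11}, a family $\{\cR^n\}_{n\in\mathbb N}$ is an \emph{amortised weighted bisimulation} if, whenever $s\,\cR^n\,t$,
\begin{enumerate}[(i)]
\item each $s\xrightarrow{\mu}_v s'$ has an answer $t\xRightarrow{\mu}_w t'$ with $s'\,\cR^{n+v-w}\,t'$;
\item each $t\xrightarrow{\mu}_w t'$ has an answer $s\xRightarrow{\mu}_v s'$ with $s'\,\cR^{n+v-w}\,t'$.
\end{enumerate}
In particular $n+v-w\ge0$. By induction, sequences of moves are answered in the same way, with $v$ and $w$ the total weights. A family of relations on configurations is \emph{cost improving} if it satisfies (i) and (ii) with the reductions regarded as $\tau$-moves.

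\begin{defi}[{Contextual preorder \cite[Definition 4.8]{Hen11}}]\label{def:cxt}
For a set of owners $O$, $\{\cxt{n}\}$ is the largest cost improving family $\{\cR^n\}$ such that $\cC\,\cR^n\,\cD$ implies:
\begin{enumerate}[(i)]
\item $\cC\Downarrow\alpha$ if and only if $\cD\Downarrow\alpha$, for every barb $\alpha$;
\item $(\cC\mid[P]_o)\;\cR^n\;(\cD\mid[P]_o)$, whenever $o\in O$ and both are configurations;
\item $(\cC,r{:}R)\;\cR^n\;(\cD,r{:}R)$, whenever $R$ is declarable and $r$ is public in neither.
\end{enumerate}
\end{defi}

\subsection{Examples:}
The bisimulations of \cite[Definition 4.16]{Hen11} use $\tau$-moves, inputs from and outputs to members of $O$, and transfers of funds between members of $O$. The output of a private name adds it to the environment, but its type is not shown in the label. Related configurations must also give equal funds to each member of $O$. Both examples below are in the simple model.

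\begin{exa}[Failure of soundness]\label{ex:unsound}
Let $O=\{e\}$. Let $\Gamma$ give infinite funds to $e$ and $q$, and have one name $a{:}E$. Put
\[
\cC=\Gamma\with\new{r{:}\ang{0,0}}[a!\ang{r}]_q,\qquad
\cD=\Gamma\with\new{r{:}\ang{1,0}}[a!\ang{r}]_q .
\]
Each can perform one output, with the same label and weight $0$, and then has no threads. Transfers from $e$ to itself change nothing. So the two are bisimilar in the sense of \cite{Hen11}, with credit $0$.

Now add the observer $[a?(x).(x!\mid x?\mid\dots\mid x!\mid x?)]_e$, with $n+1$ pairs. On the right there is a computation of weight $n+1$, while every computation on the left has weight $0$. Hence $\cC\cxt{n}\cD$ fails for every $n$.
\end{exa}

This refutes \cite[Theorem 4.19]{Hen11} and its external case \cite[Theorem 4.13]{Hen11}. The gap is in case (a) of the proof of \cite[Theorem 4.22]{Hen11}. There the observer's use of a resource is represented by the same transfer on both sides, although its two prices may differ. The more general transfers suggested there for non-simple types do not help, since in the example the two ledgers are always identical.

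\begin{exa}[Failure of completeness]\label{ex:incomplete}
Let $O=\{o\}$. Let $\Gamma$ have no names, and give $o$ the funds $0$ and $q$ infinite funds. The configuration
\[
\cC=\Gamma\with\new{r{:}\ang{1,0}}([r!]_q\mid[r?]_o)
\]
has a single reduction $\cC\longrightarrow_1\cD$, which pays $o$ one unit. No observer can prevent this payment, and in Appendix~\ref{app:pay} we prove $\cC\cxt{0}\cD$. Yet the funds of $o$ differ, so the two are not bisimilar in the sense of \cite{Hen11}. This also refutes \cite[Proposition 4.10]{Hen11}.
\end{exa}

\section{A proof methodology}\label{sec:method}

Fix a cost model and a set of owners $O$.

\subsection{States and actions:}
An observer who receives a private name can use it, but the name stays private and gives rise to no barbs. We therefore record the observer's knowledge separately from the environment, in the manner of the frames of \cite{AF01}.

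A \emph{state} is a pair $s=(H\with M,\vec f)$. Its \emph{frame} $\vec f=f_1\dots f_m$ is a list of distinct names of $H$, public or private. A renaming of private names also acts on the frame. The state $s,r{:}R$ is obtained by declaring $r{:}R$ and appending $r$ to the frame. Labels refer to names by their positions.

\begin{defi}[Actions]\label{def:act}
Let $s$ be as above, let $1\le i,j\le m$, let $u,p\in O$, and let $q$ be any owner.
\begin{enumerate}[(a)]
\item \emph{Internal.} If $H\with M\longrightarrow_w H'\with M'$ then $s\xrightarrow{\tau}_w(H'\with M',\vec f)$.
\item \emph{Input.} If $M=M_0\mid[f_i?(x).P]_q$ and $H\xrightarrow{(u,f_i,q)}_w H'$ then
\[
s\xrightarrow{(u,\,i?j)}_w(H'\with M_0\mid[P\{f_j/x\}]_q,\ \vec f).
\]
\item \emph{Output.} Let $M=M_0\mid[f_i!\ang{b}.P]_q$ and $H\xrightarrow{(q,f_i,p)}_w H'$, and put $\cC'=H'\with M_0\mid[P]_q$. Then
\[
s\xrightarrow{(i!j,\,p)}_w(\cC',\vec f)\ \text{ if } b=f_j,\qquad
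s\xrightarrow{(i!(m+1),\,p)}_w(\cC',\vec f\,b)\ \text{ if } b\notin\vec f.
\]
\item \emph{Transaction.} We have $s\xrightarrow{(u,\,i\ang{j},\,p)}_w s'$ in either of two cases:
\begin{itemize}
\item \emph{direct:} $H\xrightarrow{(u,f_i,p)}_w H'$ and $s'=(H'\with M,\vec f)$;
\item \emph{relayed:} $s\xrightarrow{\mu_1}\Rightarrow\xrightarrow{\mu_2}s'$ with total weight $w$, where $\mu_1,\mu_2$ are the labels $(u,i?j)$ and $(i!j,p)$, in either order.
\end{itemize}
\end{enumerate}
\end{defi}

In a transaction $u$ sends $f_j$ on $f_i$, and $p$ receives $f_j$ on $f_i$. The label does not say whether the two met each other or each met the system.

We write $s\downarrow\alpha$ if $H\with M\downarrow\alpha$. For $o\in O$, the \emph{assisted barb} $s\downarrow_o a!$ holds if either $s\downarrow a!$, or $a$ is a public name in the frame and $H$ admits a charge $(o,a,q)$ for some owner $q$. The assisted barb $s\downarrow_o a?$ is defined dually.

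\subsection{Bisimulations:}
A name is \emph{shared} by two states or configurations if it is public in both. Two states are \emph{aligned} if their frames have equal length and each shared name occurs in both frames, at the same position. Alignment is preserved when both states perform weak moves with the same label, or make the same declaration.

\begin{defi}[$O$-bisimulations]\label{def:bis}
A family $\{\cR^n\}$ of relations between aligned states is an \emph{$O$-bisimulation} if:
\begin{enumerate}
\item[(B1)] it is an amortised weighted bisimulation for the actions of Definition~\ref{def:act};
\item[(B2)] if $s\,\cR^n\,t$ and $s$ has a barb or an assisted barb, then $t\Rightarrow t'$ for some $t'$ which has the same one, and symmetrically;
\item[(B3)] if $s\,\cR^n\,t$ then $(s,r{:}R)\;\cR^n\;(t,r{:}R)$, whenever $R$ is declarable and $r$ is public in neither.
\end{enumerate}
The largest $O$-bisimulation is written $\{\bis{n}\}$. For configurations, $\cC\bis{n}\cD$ means $(\cC,\vec a)\bis{n}(\cD,\vec a)$, where $\vec a$ lists their shared names in any order.
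\end{defi}

No clause quantifies over contexts. When checking (B1), relayed transactions need not be considered as challenges, because answering their steps one at a time gives a weak relayed transaction. Note also that $\cxt{n}$ and $\bis{n}$ are invariant under permutations of names, since their defining conditions are.

\subsection{Examples:}
The pair in Example~\ref{ex:unsound} is separated only by transactions. The next two examples show that the other new features are needed as well.

\begin{exa}[Assisted barbs]
In the simple model let $O=\{o\}$, and take two configurations with no names and no threads. Both register just $o$ and $q$, and give $o$ the funds $0$. The owner $q$ has $1$ on the left and $0$ on the right. After any declarations the two have the same transactions, no other actions and no barbs. So they would be related if assisted barbs were omitted. But after declaring $a{:}\ang{1,0}$ and adding $[a?]_o$, only the left has the barb $a?$.
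\end{exa}

\begin{exa}[Relays]\label{ex:relay}
In the owner model let $O=\{e\}$, with $e$ and $q$ having infinite funds. Consider a forwarder which uses a private resource of type $R$ for each message:
\[
F_R=[\,\mathsf{rec}\,X.\;a?(x).(X\mid\new{c{:}R}(c!\mid c?.a!\ang{x}))\,]_q .
\]
Let the only name $a$ have type $\ang{0,0}$ in $\Gamma$ and $\ang{1,0}$ in $\Delta$. In Appendix~\ref{app:relay} we prove
\[
\Gamma\with F_{\ang{2,0}}\;\cxt{0}\;\Delta\with F_{\ang{0,2}} .
\]
Without relays this pair would be related at no credit. A direct transaction on $a$ has weight $1$ on the right and can be repeated indefinitely. Every answer on the left that avoids relays has weight $0$, as the forwarder never receives a message.
\end{exa}

\section{Contextual characterisation}\label{sec:cxt}

\begin{thm}[Full abstraction]\label{thm:fa}
In every cost model, for every set of owners $O$, every $n\in\mathbb N$ and all configurations $\cC,\cD$,
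\[
\cC\cxt{n}\cD\quad\text{if and only if}\quad\cC\bis{n}\cD .
\]
\end{thm}

The two implications are Theorems~\ref{thm:sound} and~\ref{thm:complete}.

\subsection{Soundness}
A \emph{template} for frames of length $m$ is a multiset $T$ of threads owned by members of $O$, with no free names, and with free variables among $x_1,\dots,x_m$. For $s=(H\with M,\vec f)$ put
\[
s[T]=H\with M\mid T\{\vec f/\vec x\}.
\]
For a set $Z$ of public names of $\cC$, let $\nu Z.\cC$ be the result of making them private. Its reductions are those of $\cC$, with the same weights, and its barbs are those of $\cC$ on names outside $Z$.

\begin{lem}[Composition]\label{lem:comp}
The pairs $(\nu Z.s[T],\ \nu Z.t[T])$, where $s\bis{n}t$, $T$ is a template and $Z$ is a set of names shared by $s$ and $t$, form a cost improving family $\{\mathcal S^n\}$.
\end{lem}

\begin{proof}
We consider a reduction of $s[T]$, of weight $v$. Reductions of $t[T]$ are treated in the same way, and $\nu Z$ is simply carried along. Call the threads of $s$ and $t$ the \emph{system}. A reduction involves one thread or two, so there are six cases.

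(1) \emph{Only the system moves.} Then $s\xrightarrow{\tau}_v s'$ and the reduct is $s'[T]$. By (B1), $t\Rightarrow_w t'$ with $s'\bis{n+v-w}t'$. Hence $t[T]\longrightarrow^*_w t'[T]$.

(2) \emph{A thread of $T$ splits, unfolds or evaluates a conditional.} The reduct is $s[T']$ for a template $T'$. The entries of a frame are distinct, so a comparison $x_i=x_j$ has the same outcome on both sides. Hence $t[T]\longrightarrow_0 t[T']$.

(3) \emph{A thread $[\new{r{:}R}P]_o$ of $T$ creates a name.} Choose $r$ fresh for both states, and obtain $T'$ by replacing this thread with $[P\{x_{m+1}/r\}]_o$. The two sides reduce, with weight $0$, to $\nu r.(s,r{:}R)[T']$ and $\nu r.(t,r{:}R)[T']$. Now use (B3), and add $r$ to $Z$.

(4) \emph{A thread $[x_i!\ang{x_j}.P]_u$ of $T$ sends to the system.} Then $s\xrightarrow{(u,i?j)}_v s'$ and the reduct is $s'[T']$, where $T'$ has $[P]_u$ in place of this thread. By (B1), $t\xRightarrow{(u,i?j)}_w t'$ with $s'\bis{n+v-w}t'$. The charge in this input is the one required for a communication with that thread. So $t[T]\longrightarrow^*_w t'[T']$.

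(5) \emph{The system sends to a thread $[x_i?(x).Q]_p$ of $T$.} Then $s\xrightarrow{(i!j,p)}_v s'$ for some $j\le m+1$. The reduct is $s'[T']$, where $T'$ has $[Q\{x_j/x\}]_p$ in place of this thread. In the answer $t\xRightarrow{(i!j,p)}_w t'$ given by (B1), the name sent is the $j$th entry of the frame of $t'$. So again $t[T]\longrightarrow^*_w t'[T']$.

(6) \emph{Two threads of $T$ communicate.} As frame entries are distinct, they have the forms $[x_i!\ang{x_j}.P]_u$ and $[x_i?(x).Q]_p$, with the same $i$. Obtain $T'$ by replacing them with $[P]_u$ and $[Q\{x_j/x\}]_p$. The reduct is $s'[T']$, where $s\xrightarrow{(u,i\ang{j},p)}_v s'$ is direct. By (B1), $t\xRightarrow{(u,i\ang{j},p)}_w t'$ with $s'\bis{n+v-w}t'$. If this answer is direct, let the two threads communicate with each other. If it is relayed, let the first supply its input and the second accept its output, as in (4) and (5). Either way $t[T]\longrightarrow^*_w t'[T']$.
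\end{proof}

\begin{thm}[Soundness]\label{thm:sound}
If $\cC\bis{n}\cD$ then $\cC\cxt{n}\cD$.
\end{thm}

\begin{proof}
Taking $T$ and $Z$ empty gives $\cC\,\mathcal S^n\,\cD$. By Lemma~\ref{lem:comp} it remains to check (i)--(iii) of Definition~\ref{def:cxt} for a pair $(\nu Z.s[T],\nu Z.t[T])$.

For (ii), the free names of $P$ are shared by $s$ and $t$ and lie outside $Z$. By alignment, $[P]_o$ is on both sides the instance of a single template thread, which we add to $T$. For (iii), we may assume $r\notin Z$ after renaming $Z$, and then (B3) applies.

For (i), as the family is cost improving, it suffices to show that an immediate barb of one side is a weak barb of the other. Suppose $s[T]\downarrow a!$ with $a\notin Z$; the other cases are symmetric or dual. If the barb is due to the system then $s\downarrow a!$, and (B2) gives $t[T]\Downarrow a!$. Otherwise it is due to a thread $[x_i!\ang{x_j}.P]_o$ of $T$, where $a$ is the $i$th frame entry of $s$. Then $s\downarrow_o a!$, so $t\Rightarrow t'\downarrow_o a!$. In particular $a$ is public in $t$. It is therefore shared, and is also the $i$th frame entry of $t'$. So either the system or the same thread of $T$ gives $t'[T]\downarrow a!$.
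\end{proof}

\subsection{Completeness}
We turn states into configurations by storing part of the frame in a thread. Let $s,t$ be aligned, with frames of length $m$. Let $I$ be the set of positions which do not hold a shared name; by alignment it is the same for both. The set $I$ is unchanged by declarations and actions, except that an output $(i!(m+1),p)$ adds $m+1$ to it.

Choose names $\omega,y,z$ fresh for $s$ and $t$. Write $z!\ang{d_1\dots d_h}.P$ for the sequence of outputs $z!\ang{d_1}.\cdots.z!\ang{d_h}.P$, which is $P$ if $h=0$, and similarly for inputs. For $s=(H\with M,\vec f)$ and an owner $o$, put
\[
\enc{s}_o=(H\with M,\ \omega{:}E,\ y{:}E,\ z{:}E)\mid[z!\ang{(f_i)_{i\in I}}]_o ,
\]
and define $\enc{t}_o$ likewise. The last thread, the \emph{store}, lies within the scope of the private names. It is $0$ if $I$ is empty.

Let $\vec x=(x_i)_{i\in I}$. Let $d_i$ be $x_i$ if $i\in I$, and the shared name at position $i$ otherwise. Put $\done(\vec x)=\omega?.z!\ang{\vec x}$. For $i,j\le m$ define the \emph{tests}
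\begin{align*}
T_{(u,i?j)}&=[\omega!]_u\mid[z?(\vec x).\,d_i!\ang{d_j}.\,\done(\vec x)]_u\\
T_{(i!j,p)}&=[\omega!]_p\mid[z?(\vec x).\,d_i?(x).\,\cond{x=d_j}{\done(\vec x)}{\Stop}]_p\\
T_{(i!(m+1),p)}&=[\omega!]_p\mid[z?(\vec x).\,d_i?(x).\\
&\qquad\qquad\qquad\cond{x\in\{d_1,\dots,d_m\}}{\Stop}{\done(\vec x\,x)}]_p\\
T_{(u,i\ang{j},p)}&=[\omega!]_p\mid[z?(\vec x).\,y!\ang{\vec x}.\,d_i!\ang{d_j}.\,y!]_u\\
&\qquad\mid[y?(\vec x).\,d_i?(x).\,\cond{x=d_j}{y?.\done(\vec x)}{\Stop}]_p .
\end{align*}
Membership abbreviates nested conditionals. The free names of a test are public in both $\enc{s}_o$ and $\enc{t}_o$, and its owners belong to $O$.

\begin{lem}[Definability]\label{lem:def}
Let $s_0$ be $s$ or $t$, and let $\mu$ be one of these labels. Suppose that the owners in $\mu$ are registered in $s_0$, and that $o$ is too unless $I$ is empty. Let $o'$ own the thread of $T_\mu$ that contains $\done$. For all $\cE$ and $w$ the following are equivalent:
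\begin{enumerate}[(i)]
\item $\enc{s_0}_o\mid T_\mu\longrightarrow^*_w\cE$, and $\cE\Downarrow\omega!$ does not hold;
\item $\cE=\enc{s'}_{o'}$ for some $s'$ with $s_0\xRightarrow{\mu}_w s'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\vec f$ be the frame of $s_0$, and call the descendants of the threads of $s_0$ the system. We first describe an arbitrary computation from $\enc{s_0}_o\mid T_\mu$.

The store and the test threads are sequential. The inputs $z?(\vec x)$ read the store in order, and in the last test $y?(\vec x)$ receives the same list. So each $d_h$ is instantiated to $f_h$. The only name which the test can pass to the system is $f_j$, and hence the system never contains $\omega$, $y$ or $z$. By (A1) and (A2), communications on these three names are always affordable, have weight $0$ and leave the heading unchanged. Call these steps, together with the evaluation of the test's conditionals, \emph{auxiliary}. Any other step is a reduction of the system, or fires a prefix of the test with subject $f_i$.

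Assume (ii). Read the store by auxiliary steps, and in the last test forward it on $y$. Then perform the weak move, using the test's prefixes on $f_i$ as partners for its inputs and outputs, or for each other in a direct transaction. The conditionals then lead to $\done$, and further auxiliary steps give $\enc{s'}_{o'}$. No thread of this configuration mentions $\omega$, so (i) holds.

Assume (i). The thread $[\omega!]_{o'}$ gives a barb as long as it is present, so it has been consumed. Only $\done$ can consume it. Hence the thread containing $\done$ has fired all its earlier prefixes and has taken the branch leading to $\done$. In the last test it has received $|I|+1$ messages on $y$, so the thread which sends on $y$ has terminated as well. Thus the old store has been read completely, and all that remains of the test is the new store, owned by $o'$. Now erase the auxiliary steps, which does not alter the weight.

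In the first three tests, what is left is a sequence of system reductions and one communication between the system and the test. This communication is an action labelled $\mu$; in the second and third tests the conditional ensures that the name received is $f_j$, or lies outside the frame, respectively. In the last test both prefixes on $f_i$ have fired. If they fired together, the step is a direct transaction. If not, each communicated with the system, and the name received was $f_j$. We then have actions $(u,i?j)$ and $(i!j,p)$, in some order, separated only by system reductions, and these form a relayed transaction. In every case $s_0\xRightarrow{\mu}_w s'$ with $\cE=\enc{s'}_{o'}$.
\end{proof}

\begin{thm}[Completeness]\label{thm:complete}
If $\cC\cxt{n}\cD$ then $\cC\bis{n}\cD$.
\end{thm}

\begin{proof}
For aligned states let $s\,\cR^n\,t$ if $\enc{s}_o\cxt{n}\enc{t}_o$ for some owner $o$ which, unless $I$ is empty, is registered in both. By invariance under permutations, this does not depend on the choice of $\omega,y,z$.

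If $\vec a$ lists the shared names of $\cC$ and $\cD$, then $I$ is empty for the states $(\cC,\vec a)$ and $(\cD,\vec a)$. Three uses of Definition~\ref{def:cxt}(iii) show that they are related by $\cR^n$. So it suffices to prove that $\{\cR^n\}$ is an $O$-bisimulation.

Let $s\,\cR^n\,t$, with witness $o$. For $u\in O$ we have $\enc{s}_o\mid[\omega!]_u\Downarrow\omega!$ exactly when $u$ is registered in $s$, and similarly for $t$. So the same members of $O$ are registered in $s$ and $t$. Below we treat challenges by $s$; those by $t$ are handled in the same way.

(B1) The store cannot move on its own, so the reductions of $\enc{s}_o$ and $\enc{t}_o$ are exactly the $\tau$-moves of $s$ and $t$. These are answered because $\{\cxt{n}\}$ is cost improving.

Let $s\xrightarrow{\mu}_v s'$ with $\mu\ne\tau$. By (A1) the owners in $\mu$ are registered in $s$, and hence in $t$. By Definition~\ref{def:cxt}(ii),
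\[
\enc{s}_o\mid T_\mu\;\cxt{n}\;\enc{t}_o\mid T_\mu .
\]
By Lemma~\ref{lem:def} the left side reduces with weight $v$ to $\enc{s'}_{o'}$, which has no weak barb $\omega!$. So the right side reduces, with some weight $w$, to an $\cE$ such that $\enc{s'}_{o'}\cxt{n+v-w}\cE$. Then $\cE$ has no weak barb $\omega!$ either. By the lemma again, $\cE=\enc{t'}_{o'}$ with $t\xRightarrow{\mu}_w t'$. Since $o'$ is registered in both states, $s'\,\cR^{n+v-w}\,t'$.

(B2) The store has no barb except on $z$, so ordinary barbs are dealt with by Definition~\ref{def:cxt}(i). Suppose that $s\downarrow_u a!$ holds because the $i$th frame entry is the public name $a$, and some charge $(u,a,q)$ is possible. The case of $a?$ is dual. Put $T=[z?(\vec x).\,d_i!]_u$. Then $\enc{s}_o\mid T\Downarrow a!$, and so $\enc{t}_o\mid T\Downarrow a!$. Hence $a$ is public in $t$, so it is shared and $d_i=a$.

Take a shortest computation from $\enc{t}_o\mid T$ to a configuration with the barb $a!$. The last prefix of $T$ does not fire in it, for the barb would be present just before that step. So the computation consists of readings of the store and moves $t\Rightarrow t'$. The barb at its end is due to the system or to $T$, and in both cases $t'\downarrow_u a!$.

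(B3) Choose $\omega,y,z$ different from $r$. The new position holds a shared name, so $\enc{s,r{:}R}_o=\enc{s}_o,r{:}R$, and similarly for $t$. Now apply Definition~\ref{def:cxt}(iii).
\end{proof}

This completes the proof of Theorem~\ref{thm:fa}.

\subsection{The external observer}
Let $O=\{e\}$, where $e$ has infinite funds. In this case we can return to the $\{e\}$-wLTS of \cite[Definition 4.11]{Hen11}, which in our terms is as follows. Its states are configurations, and the observer knows exactly their public names. Its actions are (a)--(c) of Definition~\ref{def:act}, with names instead of positions in the labels, and a private name becomes public when it is output. There are also \emph{bound inputs}, each consisting of a declaration $r{:}R$ followed by an input of $r$. Bound names in labels are chosen fresh.

Call an amortised weighted bisimulation in this wLTS \emph{priced} if, in every related pair $(\Gamma\with M,\Delta\with N)$, the environments have the same names, give $e$ infinite funds, and satisfy
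\[
w_\Gamma(a)\ge w_\Delta(a)\quad\text{for each of their names $a$.}
\]
Here $w_\Gamma(a)$ is the weight in the type of $a$. In the simple model it is the price of using $a$.

\begin{thm}[Full abstraction, external case]\label{thm:ext}
Let $O=\{e\}$. Suppose $\cC$ and $\cD$ have the same public names and give $e$ infinite funds.
\begin{enumerate}[(a)]
\item In the owner model and in the simple model, if a priced bisimulation relates $\cC$ to $\cD$ at $n$ then $\cC\cxt{n}\cD$.
\item In the simple model the converse also holds.
\end{enumerate}
\end{thm}

\begin{proof}
We consider only aligned states $s,t$ which have the same public names and give $e$ infinite funds. Rename private names so that the two frames are the same list, and let $s^\circ,t^\circ$ be the configurations obtained by making all frame entries public. The internal, input and output actions of $s$ correspond, with their weights, to the actions of $s^\circ$ other than bound inputs. A direct transaction on a frame entry is always possible, leaves the state unchanged, and has the weight of that entry.

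(a) Let $\{\mathcal P^n\}$ be the largest priced bisimulation. It is invariant under permutations. Also $\mathcal P^n\subseteq\mathcal P^{n+1}$, since raising all credits preserves the defining conditions. Relate $s$ to $t$ at $n$ when $s^\circ=\cC',\Theta$ and $t^\circ=\cD',\Theta$, where $\cC'\,\mathcal P^n\,\cD'$ and $\Theta$ is a list of declarations. By Theorem~\ref{thm:fa} it suffices to show that this is an $O$-bisimulation.

For (B3), extend $\Theta$. For (B1), note that the names of $\Theta$ occur in no thread. An input of such a name is a bound input of $\cC'$ or $\cD'$; it is answered using $\mathcal P^n$, and the name is removed from $\Theta$. All other internal, input and output actions are answered directly by $\mathcal P^n$. A direct transaction is answered by the same transaction, and by the inequality on weights the credit does not decrease. For (B2), both states have every assisted barb on a public name, because $e$ can be its own partner. As $e$ can afford any charge, a state has the barb $a!$ or $a?$ on a public name exactly when it has an output or input action on that name, respectively. So barbs are preserved by (B1).

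(b) By Theorem~\ref{thm:fa} it suffices to show that the pairs $(s^\circ,t^\circ)$ with $s\bis{n}t$ form a priced bisimulation. A bound input of $r$ is answered using (B3) and then (B1). The $\tau$-moves before the answering input do not involve $r$, so the declaration can be postponed until that input. Other actions are answered by (B1).

Finally, let the $i$th frame entry have weight $k$ in $s$ and $k'$ in $t$. Let $s$ perform the direct transaction $(e,i\ang{i},e)$ a total of $h$ times. Each answer includes a charge for the $i$th entry. Types are constant and no weight is negative, so each answer has weight at least $k'$. Hence $n+h(k-k')\ge0$ for all $h$, and $k\ge k'$.
\end{proof}

Example~\ref{ex:relay} shows that (b) does not extend to the owner model.

\section{Conclusion}

We have given a sound and complete co-inductive method for the contextual preorders of \picost{}, with no restriction on types, recording functions or observers. The proof uses only that registration is stable and that some type is free of charge. We have not treated models in which no communication is free, where the tests of Lemma~\ref{lem:def} would themselves consume funds. Nor have we considered decidability.

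\paragraph{Related work:}
The language, the contextual preorders and amortised weighted bisimulations are due to Hennessy \cite{Hen11}, whose plan of composition followed by definability we have kept. That paper developed from work of Hennessy and Gaur \cite{HG09}, in which funds are attached to channels. Amortised bisimulation was introduced by Kiehn and Arun-Kumar \cite{KA05}, and has recently been given a coalgebraic account \cite{AKM26}.

The closest later full abstraction theorem that we know of is that of Francalanza, De Vries and Hennessy \cite{FDH14}, for a picalculus with explicit allocation and deallocation of channels. There too, costly operations of the observer appear as actions. However, communication in their calculus is free, so differing prices and relays do not arise.

Frames come from the applied picalculus of Abadi and Fournet \cite{AF01}. Tests which signal on fresh channels and hand back extruded names are standard; see \cite{HR04}. Allowing an alternative answer to an action that a context cannot fully detect is familiar from asynchronous bisimulation \cite{ACS98}. Relays apply that idea in a synchronous calculus, where the need for it comes from the costs.

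\appendix
\section{Two witness bisimulations}

In each case we give an $O$-bisimulation, and the claim follows from Theorem~\ref{thm:sound}.

\subsection{The pending payment}\label{app:pay}
Take $\cC$ from Example~\ref{ex:incomplete}, with the empty frame. Obtain $s_{k,\Theta}$ from it by giving $o$ the funds $k\in\mathbb N$ and making the declarations $\Theta$. Let $t_{k,\Theta}$ be its $\tau$-derivative, in which $o$ has $k+1$. For every $n$, let $\cR^n$ consist of all pairs $(s_{k,\Theta},t_{k,\Theta})$ and all aligned pairs $(s,s)$. Then (B3) holds, and only pairs of the first kind need further checking.

The $\tau$-move of $s_{k,\Theta}$ has weight $1$ and is answered by standing still. Its only other moves are direct transactions of $o$ with itself. The state $t_{k,\Theta}$ can copy these, with the same weight and the same change of funds. Any move of $t_{k,\Theta}$ is answered by making the payment and then copying the move, which increases the credit by $1$. Neither state has a barb. Each assisted barb of $s_{k,\Theta}$ is one of $t_{k,\Theta}$, where no owner is poorer. The other half of (B2) follows from $s_{k,\Theta}\Rightarrow t_{k,\Theta}$.

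\subsection{The forwarder}\label{app:relay}
Consider the states reachable, by actions and declarations, from either side of Example~\ref{ex:relay}. Up to housekeeping, each consists of the forwarder and finitely many \emph{jobs}. A job holds a name from the frame, which it offers on $a$ after its private communication. The \emph{content} of a state is the multiset of frame positions held by its jobs. An input adds an element, an output removes one, and $\tau$-moves and transactions preserve the content. Weak moves on $a$ can input any frame entry and output any element of the content. There are no other inputs or outputs.

If the content is non-empty, a job can be fed back to the forwarder repeatedly. Each round has weight $0+2=2$ on the left and $1-2=-1$ on the right. So the left has arbitrarily heavy $\tau$-sequences and the right has arbitrarily light ones.

For every $n$, relate a left state to a right state when they have the same declarations and the same content. Then (B3) holds. For (B1), suppose first that the content is non-empty before or after the challenge. Answer with the same label, inserting at that point enough rounds to keep the credit non-negative. Otherwise the challenge is one of the following:
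\begin{itemize}
\item a housekeeping step, answered by standing still;
\item a direct transaction on a declared name, which is copied at the same weight;
\item a direct transaction on $a$, answered by a relay with enough rounds between its input and its output.
\end{itemize}
For (B2), both states have the weak barb $a?$, have the weak barb $a!$ exactly when the content is non-empty, and have no others. Both have every assisted barb on a public name.

\begin{thebibliography}{AKM26}

\bibitem[AF01]{AF01}
M.~Abadi and C.~Fournet. Mobile values, new names, and secure communication. In \emph{Proc.\ POPL 2001}, 104--115.

\bibitem[ACS98]{ACS98}
R.~Amadio, I.~Castellani and D.~Sangiorgi. On bisimulations for the asynchronous $\pi$-calculus. \emph{Theoretical Computer Science} 195(2):291--324, 1998.

\bibitem[AKM26]{AKM26}
P.~H. Azevedo de Amorim, M.~Kori and K.~Muroya. A framework for coalgebraic reward-sensitive bisimulation. arXiv:2604.01103, 2026.

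\bibitem[FDH14]{FDH14}
A.~Francalanza, E.~De Vries and M.~Hennessy. Compositional reasoning for explicit resource management in channel-based concurrency. \emph{Logical Methods in Computer Science} 10(2:15), 2014.

\bibitem[Hen11]{Hen11}
M.~Hennessy. A calculus for costed computations. \emph{Logical Methods in Computer Science} 7(1:7), 2011. arXiv:1011.6308.

\bibitem[HG09]{HG09}
M.~Hennessy and M.~Gaur. Counting the cost in the picalculus. \emph{Electronic Notes in Theoretical Computer Science} 229(3):117--129, 2009.

\bibitem[HR04]{HR04}
M.~Hennessy and J.~Rathke. Typed behavioural equivalences for processes in the presence of subtyping. \emph{Mathematical Structures in Computer Science} 14(5):651--684, 2004.

\bibitem[KA05]{KA05}
A.~Kiehn and S.~Arun-Kumar. Amortised bisimulations. In \emph{Proc.\ FORTE 2005}, LNCS 3731, 320--334.

\end{thebibliography}

\end{document}
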